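\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\Gap}{\mathsf G}
\newcommand{\one}{\mathbf 1}

\title[Sharp support conditions]{Sharp Support Conditions for Singular Inner
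Functions and a Semilinear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H10, 30J15; Secondary 28A05, 31A20, 35J91}
\keywords{Beurling--Carleson set, singular inner function, Hardy space,
invisible measure, deficiency measure}

\begin{document}

\begin{abstract}
For $0<s<\frac12$, we determine which subsets of the circle carry a nonzero
singular measure $\mu$ with $S_\nu'\notin H^s$ for all $0<\nu\le\mu$. An
analytic set carries such a measure exactly when it cannot be covered by
countably many admissible sets, that is, closed null sets on which every
measure $\sigma$ has $S_\sigma'\in H^s$. We characterize admissible sets by a
covering condition and by an explicit dyadic recursion. A nonincreasing
sequence of gap lengths $\ell_j$ can be arranged into a set carrying such a
measure if and only if $\sum_j j^{-s}\ell_j^{1-2s}=\infty$. This gives the exact
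threshold among all monotone Beurling--Carleson gauges, and shows that the
logarithmic exponent in the endpoint example of Fang and He is optimal. For
$s=2/(m+1)$, the same criteria decide whether every measure on a given set is a
deficiency measure for $\Delta u=(u_+)^m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\T$ be a closed set of length zero. Its complementary arcs will be
called its gaps. For $0<\eta<1$, one calls $E$ an $\eta$-Beurling--Carleson set
if its gaps $J$ satisfy $\sum_J|J|^\eta<\infty$. A finite positive singular
measure $\mu$ determines the inner function
\[
S_\mu(z)=\exp\!\left(-\int_{\T}\frac{\xi+z}{\xi-z}\,d\mu(\xi)\right).
\]
We study how the geometry of a set governs the Hardy regularity of $S_\mu'$ for
the measures that it carries, a question that originates in
\cite{Cul71,AC74,Ahe79}. Throughout,
\[
0<s<\tfrac12,\qquad q=\frac{s}{1-s},\qquad \theta=1-q=\frac{1-2s}{1-s}.
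\]
Call a closed null set $E$ \emph{admissible} if $S_\mu'\in H^s$ for every finite
positive measure $\mu$ supported on $E$. Borrowing a term from
\cite{Ivrii19,BN25}, call a nonzero singular measure $\mu$ \emph{invisible} if
$S_\nu'\notin H^s$ for every nonzero measure $\nu\le\mu$. A single point is
admissible, so invisible measures have no atoms.

Cullen \cite{Cul71} showed that $(1-2s)$-Beurling--Carleson sets are admissible.
Ivrii and Nicolau \cite[Section~5]{IN24} extended this to all exponents
$\eta<\theta$. They found a nonadmissible set for $\eta=\theta$ and an invisible
measure for each $\eta>\theta$. Fang and He
\cite[Theorem~1.1 and Corollary~4.1]{FH26} then placed an invisible measure on a
particular $\theta$-Beurling--Carleson set, and even on a set with
$\sum_J|J|^\theta(\log(e/|J|))^{q}<\infty$. They left open whether this power of
the logarithm is optimal.

Our first two theorems describe all the sets on which such an example exists.
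Recall that every Borel set is analytic.

\begin{theorem}\label{thm:main}
For every analytic set $X\subset\T$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is covered by countably many admissible sets.
\item[(b)] $X$ contains a closed null set that supports an invisible
probability measure.
\end{enumerate}
\end{theorem}

To make this geometric we must identify the admissible sets. Given a closed set
$E$ and $n\ge1$, we attach numbers $M_n(I)$ to the dyadic arcs of length at least
$2^{-n}$. If $|I|=2^{-n}$, put $M_n(I)=|I|^\theta$ when $I$ meets $E$, and
$M_n(I)=0$ otherwise. For longer arcs, put successively
\begin{equation}\label{eq:recursion}
M_n(I)=\int_I\Biggl(\,\sum_{J\subsetneq I,\ |J|\ge2^{-n}}
\frac{M_n(J)}{|J|^2}\,\one_J(x)\Biggr)^{s}dx,
\end{equation}
where $J$ runs over dyadic arcs. Thus $M_n(\T)$ is obtained by a finite
computation from the list of dyadic arcs of length $2^{-n}$ that meet $E$.

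\begin{theorem}\label{thm:admissible}
For a nonempty closed set $E\subset\T$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is admissible.
\item[(ii)] There is a countable family $\calJ$ of arcs, covering $\T$ up to a
null set, such that
\begin{equation}\label{eq:cover}
\sum_{J\in\calJ}|J|^\theta<\infty,
\qquad
\sup_{y\in E}\,\sum_{J\in\calJ}\frac{|J|^2}{\dist(y,J)^2}<\infty.
\end{equation}
\item[(iii)] $\sup_nM_n(\T)<\infty$.
\end{enumerate}
\end{theorem}

The first sum in \eqref{eq:cover} is the endpoint Beurling--Carleson sum. The
second is a discrete and uniform version of the thickness condition from the
angular derivative problem; compare \cite[Section~3]{IN24}. The next result
says exactly how much can be read from the lengths of the gaps. An
\emph{arrangement} of a sequence $(\ell_j)$ is a closed null set whose gaps have
these lengths.

\begin{theorem}\label{thm:gaps}
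Let $\ell_1\ge\ell_2\ge\dots>0$ and $\sum_j\ell_j=1$.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{eq:lorentz}
\sum_{j\ge1}j^{-s}\ell_j^{\,1-2s}<\infty,
\end{equation}
then every arrangement of $(\ell_j)$ is admissible. If the series diverges, some
arrangement supports an invisible probability measure.
\item[(b)] Some arrangement of $(\ell_j)$ is admissible if and only if
$\sum_j\ell_j^\theta<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gauge}
Let $\phi\colon(0,1]\to(0,\infty)$ be nondecreasing. If
\begin{equation}\label{eq:gauge}
\int_0^1\left(\frac{t^\theta}{\phi(t)}\right)^{1/q}\frac{dt}{t}<\infty,
\end{equation}
then every closed null set whose gaps satisfy $\sum_J\phi(|J|)<\infty$ is
admissible. If the integral diverges, some such set supports an invisible
probability measure.
\end{corollary}

Only the behavior of $\phi$ near zero matters here. For
$\phi(t)=t^\theta(\log(1/t))^b$, invisible measures occur if and only if
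$b\le q$. This recovers the examples of \cite{FH26} and proves that their
exponent is optimal. Invisible measures also occur for the larger gauge
$t^\theta(\log(1/t)\log\log(1/t))^q$.

These results have an elliptic counterpart. Let $m>3$, and let $U$ be the
maximal solution of
\begin{equation}\label{eq:pde}
\Delta u=(u_+)^m\qquad\text{in }\D.
\end{equation}
A solution $u$ is nearly maximal if the measures $(U-u)(r\xi)\,|d\xi|$ have
bounded mass as $r\to1^-$. Their weak limit is the deficiency measure of $u$,
and we write $\Def_m$ for the class of measures obtained in this way. Put
$\alpha=(m-3)/(m-1)$. By \cite[Theorem~1.3]{IN24}, every measure on a
$\beta$-Beurling--Carleson set with $\beta<\alpha$ lies in $\Def_m$. By
\cite[Theorem~1.2]{FH26}, this fails for $\beta=\alpha$.

\begin{theorem}\label{thm:pde}
Let $m>3$ and take $s=2/(m+1)$, so that $\theta=\alpha$ and $q=2/(m-1)$. Let
$X\subset\T$ be analytic. Then every finite positive measure concentrated on $X$
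belongs to $\Def_m$ if and only if $X$ is covered by countably many admissible
sets. Moreover, no nonzero submeasure of an invisible measure belongs to
$\Def_m$.
\end{theorem}

In particular, \eqref{eq:lorentz} and \eqref{eq:gauge} are also the sharp
conditions on gap lengths and on gauges for \eqref{eq:pde}.

\subsection*{Ideas of the proofs and organization}
Admissibility amounts to a norm inequality from measures to $L^s$. Quinn and
Verbitsky \cite{QV18} developed a general theory of such inequalities, which can
be applied here through the kernel $(|x-y|+\dist(x,E)+\dist(y,E))^{-2}$. Their
Theorem~1.1 then translates admissibility into the solvability of a sublinear
integral equation. The recursion \eqref{eq:recursion} is modeled on that
equation, but makes a single pass through the dyadic tree instead of seeking a
fixed point. Their Theorem~1.2 yields the sufficiency of \eqref{eq:lorentz} and
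the necessity of $\sum_j\ell_j^\theta<\infty$. We include short direct proofs of
these two implications. The new content of Theorem~\ref{thm:gaps} is that each
has a converse for every single sequence, hereditary in the case of (a).

Section~\ref{sec:boundary} studies the extremal measures for the norm
inequality. When the best constant is finite, they give the arcs in
\eqref{eq:cover}. This and the recursion are treated in
Section~\ref{sec:admissible}. When it is infinite, they give lower bounds that
pass to all submeasures, and a category argument in Section~\ref{sec:invisible}
produces an invisible measure. Section~\ref{sec:gaps} proves
Theorem~\ref{thm:gaps} from a sharp distribution estimate, and
Section~\ref{sec:pde} treats the semilinear equation.

\subsection*{Notation and conventions}
Points of $\T$ are written either as unimodular numbers $\xi,\zeta$ or as
elements $x,y$ of $\R/\mathbb Z$. In the latter case $|x-y|$ is the distance in
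$\R/\mathbb Z$, and $|\T|=1$. Dyadic arcs are half-open. Measures on $\T$ are
finite and positive, and $\calP(E)$ is the space of probability measures on a
closed set $E$, with the weak-$*$ topology. Area measure is denoted by $dA$.
Constants in $\lesssim$ and $\asymp$ depend only on $s$. The empty set counts as
admissible.

\section{A boundary formula and an extremal problem}\label{sec:boundary}

For a measure $\mu$ on $\T$, set
\[
K_\mu(x)=\int_\T\frac{d\mu(y)}{|x-y|^2},
\qquad
\calE(\mu)=\int_\T K_\mu(x)^s\,dx.
\]

\begin{lemma}[Ahern--Clark]\label{lem:AC}
If $\mu$ is singular, then $S_\mu'\in H^s$ if and only if $\calE(\mu)<\infty$.
\end{lemma}

\begin{proof}
Wherever $S_\mu$ has a finite angular derivative, its modulus is
$2\int|\zeta-\xi|^{-2}\,d\mu(\zeta)$; see \cite{AC74} or
\cite[Chapter~4]{Mas13}. If $S_\mu'\in H^s$, the angular derivative exists almost
everywhere and lies in $L^s$, so $\calE(\mu)<\infty$. Conversely,
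$|\zeta-r\xi|\ge\frac12|\zeta-\xi|$ gives
$|S_\mu'(re^{2\pi ix})|\lesssim K_\mu(x)$ for $0\le r<1$.
\end{proof}

The functional $\calE$ is monotone, subadditive and homogeneous of degree $s$.
Since the kernel is lower semicontinuous, Fatou's lemma shows that $\calE$ is
weak-$*$ lower semicontinuous. For a nonempty closed set $E$, put
\[
\calC(E)=\sup\{\calE(\mu):\mu\in\calP(E)\}.
\]
Then
\begin{equation}\label{eq:adm-C}
E\text{ is admissible}\quad\Longleftrightarrow\quad\calC(E)<\infty.
\end{equation}
Indeed, if $|E|>0$ and $\mu$ is Lebesgue measure on $E$, then $K_\mu=\infty$ at
all density points of $E$, so both sides of \eqref{eq:adm-C} fail. If $|E|=0$,
we use Lemma~\ref{lem:AC}, noting that measures $\mu_j\in\calP(E)$ with
$\calE(\mu_j)\ge2^j$ would give $\calE(\sum_j2^{-j}\mu_j)=\infty$.

We shall use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\int_\T f^s\le\Bigl(\int_\T fg^{s-1}\Bigr)^{s}\Bigl(\int_\T g^s\Bigr)^{1-s}
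\qquad(f\ge0,\quad 0<g<\infty\text{ a.e.}).
\end{equation}
Part (b) of the next lemma is an instance of Maurey's factorization principle
\cite{Mau74}.

\begin{lemma}[Extremal measures]\label{lem:extremal}
Let $E$ be a nonempty closed set.
\begin{enumerate}
\item[(a)] For every $L<\calC(E)$ there is $\sigma\in\calP(E)$ such that
$\calE(\nu)\ge L\,\nu(\T)$ for all $\nu\le\sigma$.
\item[(b)] If $\calC(E)<\infty$, there is $\mu\in\calP(E)$ such that
\[
\int_\T\frac{K_\mu(x)^{s-1}}{|x-y|^2}\,dx\le\calC(E)\qquad(y\in E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let
$K_\mu^\varepsilon(x)=\int(|x-y|+\varepsilon)^{-2}\,d\mu(y)$. The functional
$\mu\mapsto\int(K_\mu^\varepsilon)^s$ is continuous on $\calP(E)$, so it attains
its maximum $C_\varepsilon$ at some $\mu_\varepsilon$. By monotone convergence,
$C_\varepsilon\uparrow\calC(E)$ as $\varepsilon\downarrow0$. Write
$g_\varepsilon=K^\varepsilon_{\mu_\varepsilon}$ and
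\[
W_\varepsilon(y)=\int_\T\frac{g_\varepsilon(x)^{s-1}}{(|x-y|+\varepsilon)^2}\,dx.
\]
Differentiating along the segment from $\mu_\varepsilon$ to the unit mass at
$y\in E$ gives $W_\varepsilon(y)\le C_\varepsilon$. Since
$\int W_\varepsilon\,d\mu_\varepsilon=C_\varepsilon$, equality holds
$\mu_\varepsilon$-almost everywhere. If $\nu\le\mu_\varepsilon$, then
$K_\nu^\varepsilon\le g_\varepsilon$, and hence
\[
\calE(\nu)\ge\int_\T(K_\nu^\varepsilon)^s
\ge\int_\T K_\nu^\varepsilon\,g_\varepsilon^{s-1}
=\int W_\varepsilon\,d\nu=C_\varepsilon\,\nu(\T).
\]
This proves (a).

For (b), choose $\varepsilon_j\to0$ so that $\mu_{\varepsilon_j}$ converges to
some $\mu\in\calP(E)$. Then $g_{\varepsilon_j}\to K_\mu$ pointwise outside the
null set $E$. Apply Fatou's lemma to $W_{\varepsilon_j}(y)\le\calC(E)$.
\end{proof}

\section{The admissible sets}\label{sec:admissible}

In view of \eqref{eq:adm-C}, Theorem~\ref{thm:admissible} follows from the two
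propositions of this section. In both, $E$ is a nonempty closed set.

\begin{proposition}\label{prop:cover}
We have $\calC(E)<\infty$ if and only if condition \textup{(ii)} of
Theorem~\ref{thm:admissible} holds.
\end{proposition}

\begin{proof}
Assume (ii), and let $\mu\in\calP(E)$. By H\"older's inequality,
\begin{align*}
\calE(\mu)
&\le\sum_{J\in\calJ}|J|^{1-2s}
\left(\int\frac{|J|^2}{\dist(y,J)^2}\,d\mu(y)\right)^{s}\\
&\le\Biggl(\sum_{J\in\calJ}|J|^\theta\Biggr)^{1-s}
\Biggl(\sup_{y\in E}\sum_{J\in\calJ}\frac{|J|^2}{\dist(y,J)^2}\Biggr)^{s}.
\end{align*}

Conversely, assume $\calC(E)<\infty$, so that $|E|=0$. Take $\mu$ from
Lemma~\ref{lem:extremal}(b) and put $h=K_\mu^{s-1}/\calC(E)$. Since $(1-s)q=s$,
\begin{equation}\label{eq:h}
\int_\T h^{-q}=\calC(E)^q\,\calE(\mu)<\infty,
\qquad
\int_\T\frac{h(x)}{|x-y|^2}\,dx\le1\quad(y\in E).
\end{equation}
The maximal dyadic arcs $Q$ with $|Q|\le\dist(Q,E)$ partition $\T\setminus E$,
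and they satisfy $\dist(Q,E)\le3|Q|$. For $x,x'\in Q$ and $y\in E$ we have
$|x-y|\le2|x'-y|$. Therefore $h_Q\le h\le4h_Q$ on $Q$, where $h_Q=\inf_Qh>0$.
Using \eqref{eq:h} at a point $y\in E$ nearest to $Q$, we get $h_Q\le16|Q|$.

Cut each $Q$ into $\lceil16|Q|/h_Q\rceil$ equal arcs, and let $\calJ$ be the
family of all these pieces. A piece $J\subset Q$ has
$h_Q/32\le|J|\le h_Q/16$. Thus $h\asymp|J|$ on $J$, and
\[
|J|^\theta\asymp\int_Jh^{-q},
\qquad
\frac{|J|^2}{\dist(y,J)^2}\asymp\int_J\frac{h(x)}{|x-y|^2}\,dx\quad(y\in E).
\]
Summing over $\calJ$ and using \eqref{eq:h} gives \eqref{eq:cover}.
\end{proof}

For the recursion we need a dyadic form of the kernel. Put
$D_\nu=\sum_I\nu(I)|I|^{-2}\one_I$, where the sum is over all dyadic arcs, and
let $D_{\nu,n}$ be the part of the sum with $|I|\ge2^{-n}$.

\begin{lemma}\label{lem:dyadic}
For every measure $\nu$, we have $\calE(\nu)\asymp\int_\T D_\nu^s$.
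\end{lemma}

\begin{proof}
The sum of $|I|^{-2}$ over the dyadic arcs containing both $x$ and $y$ is at most
$\frac43|x-y|^{-2}$, so $D_\nu\lesssim K_\nu$. In the other direction,
$K_\nu\lesssim\sum_I\nu(I)|I|^{-2}\one_{3I}$, where $3I$ is the concentric triple
of $I$. Let $\mathsf M$ be the Hardy--Littlewood maximal operator. The
Fefferman--Stein inequality \cite{FS71} states that
\[
\Bigl\|\Bigl(\sum_I(\mathsf Mg_I)^r\Bigr)^{1/r}\Bigr\|_2
\le C_r\Bigl\|\Bigl(\sum_I|g_I|^r\Bigr)^{1/r}\Bigr\|_2
\qquad(1<r<\infty).
\]
Apply it with $r=2/s$ and $g_I=(\nu(I)|I|^{-2})^{1/r}\one_I$. Since
$\one_{3I}\lesssim\mathsf M\one_I$, we obtain $\calE(\nu)\lesssim\int D_\nu^s$.
\end{proof}

\begin{proposition}\label{prop:recursion}
We have $\calC(E)\asymp\sup_nM_n(\T)^{1-s}$.
\end{proposition}

\begin{proof}
Fix $n$ and write $M=M_n$. Let $\calT$ be the family of dyadic arcs of length at
least $2^{-n}$ that meet $E$. These are exactly the arcs with $M(I)>0$. Call
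those of length $2^{-n}$ terminal. For $I\in\calT$, set
\[
f_I=\sum_{J\in\calT,\ J\subset I}\frac{M(J)}{|J|^2}\one_J,
\qquad
M^+(I)=\int_If_I^s,
\]
where the term $J=I$ is included. Then $M^+(I)\ge M(I)$, with equality for
terminal arcs because $1+(\theta-2)s=\theta$. For nonterminal $I$, the recursion
reads
\begin{equation}\label{eq:children}
M(I)=\int_I\left(f_I-\frac{M(I)}{|I|^2}\right)^s=\sum_{I'}M^+(I'),
\end{equation}
where $I'$ runs over the children of $I$ in $\calT$.

\smallskip
\emph{The lower bound for $\calC(E)$.}
For each $I\in\calT$, place the mass $M(I)-\sum_{I'}M(I')\ge0$ at a point of
$E\cap I$, the sum being empty for terminal $I$. The resulting measure $\sigma$
satisfies $\sigma(I)\ge M(I)$ on $\calT$, and $\sigma(\T)=M(\T)$. By
Lemma~\ref{lem:dyadic},
\[
M(\T)\le\int_\T D_\sigma^s\lesssim\calC(E)\,M(\T)^s.
\]
Hence $M(\T)^{1-s}\lesssim\calC(E)$.

\smallskip
\emph{The upper bound for $\calC(E)$.}
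If $I'\in\calT$ is a child of $I$, then \eqref{eq:children} gives
$M(I)\ge M(I')^s|I'|^{1-2s}$, that is,
\[
\frac{M(I)}{|I|^\theta}\ge2^{-\theta}\left(\frac{M(I')}{|I'|^\theta}\right)^s.
\]
Induction from the terminal arcs shows that
$M(I)\ge2^{-\theta/(1-s)}|I|^\theta$ on $\calT$. Consequently
\begin{equation}\label{eq:b-bound}
b_I:=\frac1{|I|^2}\int_If_I^{s-1}
\le\left(\frac{|I|^\theta}{M(I)}\right)^{1-s}\le2,
\qquad
M^+(\T)\le M(\T)+M(\T)^s\lesssim M(\T).
\end{equation}
For nonterminal $I$, concavity of $t^s$ and \eqref{eq:children} give
\begin{equation}\label{eq:growth}
M^+(I)\ge(1+sb_I)\,M(I).
\end{equation}

Define weights on $\calT$ by
\[
w_I=\prod_{J\in\calT,\ J\supset I}\frac{M^+(J)}{M(J)}\ge1,
\]
again including $J=I$. Write $\widehat I$ for the parent of $I$, with the
convention $w_{\widehat\T}=1$. For nonterminal $I$, it follows from
\eqref{eq:growth} and $b_I\le2$ that
\[
w_{\widehat I}^{\,s-1}-w_I^{s-1}
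\ge w_I^{s-1}\bigl((1+sb_I)^{1-s}-1\bigr)\gtrsim w_I^{s-1}b_I.
\]
The left side telescopes along each branch of $\calT$, and $w_I^{s-1}b_I\le2$ for
the terminal arc of the branch. Therefore
\begin{equation}\label{eq:branch}
\sum_{I\in\calT,\ I\ni y}w_I^{s-1}b_I\lesssim1\qquad(y\in E).
\end{equation}

By \eqref{eq:children}, the number $w_IM(I)=w_{\widehat I}M^+(I)$ attached to a
nonterminal arc is the sum of the corresponding numbers for its children. Hence
there is a measure $\mu$ on $E$ with $\mu(I)=w_IM(I)$ for all $I\in\calT$, and
its mass is $M^+(\T)$. Since $w_J\ge w_I$ when $J\subset I$, we have
$D_{\mu,n}\ge w_If_I$ on $I$. For any measure $\nu$ on $E$, estimate
\eqref{eq:branch} now gives
\[
\int_\T D_{\nu,n}\,D_{\mu,n}^{\,s-1}
\le\sum_{I\in\calT}\nu(I)\,w_I^{s-1}b_I\lesssim\nu(\T).
\]
Taking $\nu=\mu$ and using \eqref{eq:b-bound}, we find
$\int D_{\mu,n}^s\lesssim M(\T)$. For $\nu\in\calP(E)$, inequality
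\eqref{eq:holder} with $g=D_{\mu,n}$ then yields
\[
\int_\T D_{\nu,n}^s\lesssim M_n(\T)^{1-s}.
\]
Let $n\to\infty$ and apply Lemma~\ref{lem:dyadic}.
\end{proof}

\section{The hereditary construction}\label{sec:invisible}

We first show that admissible sets detect invisibility.

\begin{proposition}\label{prop:null}
If $\calE(\nu)<\infty$, then $\nu$ is concentrated on a countable union of
admissible sets. Consequently, a nonzero singular measure is invisible if and
only if it vanishes on every admissible set.
\end{proposition}

\begin{proof}
Let $\nu\ne0$ and $\calE(\nu)<\infty$, so that $0<K_\nu<\infty$ almost
everywhere. The function
\[
W(y)=\int_\T\frac{K_\nu(x)^{s-1}}{|x-y|^2}\,dx
\]
is lower semicontinuous, and $\int W\,d\nu=\calE(\nu)$. Hence $\nu$ is
concentrated on the union of the closed sets $E_k=\{W\le k\}$. For
$\sigma\in\calP(E_k)$, inequality \eqref{eq:holder} gives
\[
\calE(\sigma)\le\Bigl(\int W\,d\sigma\Bigr)^s\calE(\nu)^{1-s}
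\le k^s\calE(\nu)^{1-s}.
\]
Thus each $E_k$ is admissible. It follows that a nonzero singular measure which
is not invisible charges an admissible set. Conversely, if $\mu$ charges an
admissible set $E$, then the submeasure $\mu|_E$ shows that $\mu$ is not
invisible.
\end{proof}

Call a nonempty closed set $F$ \emph{nowhere admissible} if
$\calC(\overline{F\cap O})=\infty$ for every open arc $O$ that meets $F$. On such
a set, invisibility is typical. The use of category in a space of measures is
familiar from the theory of sets of uniqueness \cite{KL87}.

\begin{proposition}\label{prop:generic}
For every nonempty closed set $F$, the invisible measures in $\calP(F)$ form a
$G_\delta$ set. If $F$ is nowhere admissible, this set is dense in $\calP(F)$.
\end{proposition}

\begin{proof}
For $k\ge1$, define
\begin{align*}
\mathcal U_k&=\{\mu\in\calP(F):\ \calE(\nu)>k
\text{ whenever }\nu\le\mu\text{ and }\nu(\T)\ge1/k\},\\
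\mathcal V_k&=\{\mu\in\calP(F):\ \mu(O)>1-1/k
\text{ for some open set $O$ with }|O|<1/k\}.
\end{align*}
The intersection of the $\mathcal V_k$ consists of the singular measures in
$\calP(F)$. Hence $\bigcap_k(\mathcal U_k\cap\mathcal V_k)$ consists of the
invisible ones. Each $\mathcal V_k$ is open, and it is dense because it contains
all finitely supported measures.

To see that $\mathcal U_k$ is open, let $\mu_j\to\mu$ with
$\mu_j\notin\mathcal U_k$. Choose $\nu_j\le\mu_j$ with $\nu_j(\T)\ge1/k$ and
$\calE(\nu_j)\le k$. A subsequential limit $\nu$ satisfies $\nu\le\mu$ and
$\nu(\T)\ge1/k$, and lower semicontinuity gives $\calE(\nu)\le k$. Thus
$\mu\notin\mathcal U_k$.

Now let $F$ be nowhere admissible. By Baire's theorem, it remains to approximate
a finitely supported measure in $\calP(F)$ by members of $\mathcal U_k$. Suppose
that it has masses $p_i>0$ at points $x_i\in F$. Take small open arcs
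$O_i\ni x_i$, and a number $L>k^2\max_ip_i^{-s}$. Lemma~\ref{lem:extremal}(a)
supplies $\sigma_i\in\calP(\overline{F\cap O_i})$ for this $L$. As the arcs
shrink, the measure $\mu=\sum_ip_i\sigma_i$ tends to the given one.

Let $\nu=g\mu$, where $0\le g\le1$ and $\nu(\T)\ge1/k$. Then
$\int g\,d\sigma_i\ge1/k$ for some $i$, and so
\[
\calE(\nu)\ge p_i^s\,\calE(g\sigma_i)\ge p_i^sL/k>k.
\]
Hence $\mu\in\mathcal U_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:null}, the two alternatives exclude each other. Call a
set small if countably many admissible sets cover it, and suppose that $X$ is not
small. We use a theorem of Solecki \cite{Sol94}: if an analytic subset of a
Polish space cannot be covered by countably many members of a given family of
closed sets, then it has a $G_\delta$ subset that cannot be so covered. Thus $X$
contains a $G_\delta$ set $Y_0$ that is not small. For closed $X$ one can simply
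take $Y_0=X$.

Remove from $Y_0$ all open arcs $O$ with rational endpoints for which $Y_0\cap O$
is small. The part removed is small. What remains is therefore a nonempty
$G_\delta$ set $Y$, and no nonempty relatively open subset of $Y$ is small. It
follows that $F=\overline Y$ is nowhere admissible.

Write $Y=\bigcap_jO_j$ with $O_j$ open. The set
\[
\{\mu\in\calP(F):\mu(Y)=1\}=\bigcap_{j,k}\{\mu\in\calP(F):\mu(O_j)>1-1/k\}
\]
is a $G_\delta$. It is dense, since it contains the finitely supported
probability measures on $Y$. By Proposition~\ref{prop:generic} and Baire's
theorem, it contains an invisible measure $\mu$. As $\mu$ is singular, it charges
some closed null subset of $Y$. Restricting $\mu$ to that subset and normalizing
gives (b).
\end{proof}

\begin{remark}
Unlike admissibility, the alternative in Theorem~\ref{thm:main} cannot be decided
by any Borel condition on a closed set. Give the space of closed subsets of $\T$
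the Hausdorff topology, and let $\mathcal N$ be the class of those that support
no invisible measure. It is a $\sigma$-ideal of compact sets. It is coanalytic by
the first assertion of Proposition~\ref{prop:generic} with $F=\T$, and it is
dense because it contains the finite sets.

On the other hand, closed arcs have $\calC=\infty$. By lower semicontinuity of
$\calE$, every arc therefore contains finite sets with arbitrarily large
$\calC$. Fix a rational open arc $O$ and an integer $k$. The closed sets that
either miss $\overline O$ or contain a finite set $Z\subset O$ with $\calC(Z)>k$
then form a dense open family. Hence a generic nonempty closed set is nowhere
admissible, and so $\mathcal N$ is not a $G_\delta$. Kechris, Louveau and Woodin
\cite{KLW87} proved that a coanalytic $\sigma$-ideal of compact sets is either a
$G_\delta$ or complete coanalytic. Thus $\mathcal N$ is not Borel.
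\end{remark}

\section{Gap lengths and the optimal gauge}\label{sec:gaps}

Fix a sequence $(\ell_j)$ as in Theorem~\ref{thm:gaps}, and put
\[
V(\rho)=\sum_j\min\{\ell_j,2\rho\},
\qquad
\Lambda(\rho)=\frac1{\rho V(\rho)},
\qquad
N_k=\#\{j:2^{-k-1}<\ell_j\le2^{-k}\}.
\]
For every arrangement $E$, the number $V(\rho)$ is the length of
$\{x:\dist(x,E)<\rho\}$. Estimates in terms of this quantity go back at least to
Ahern \cite{Ahe79}. We show that the elementary upper bound it gives for the
distribution of $K_\mu$ is attained, at all large heights and by all
submeasures, on the Cantor arrangement of Besicovitch and Taylor \cite{BT54}.
This extends the binary constructions of \cite{IN24,FH26} to arbitrary sequences.

\begin{proposition}\label{prop:distribution}
\textup{(a)} If $E$ is any arrangement and $\mu\in\calP(E)$, then
\[
|\{K_\mu>t\}|\le V(\rho)+\frac2{t\rho}\qquad(t,\rho>0).
\]
In particular, $|\{K_\mu>\Lambda(\rho)\}|\le3V(\rho)$.

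\textup{(b)} There are an arrangement $E$, a measure $\mu\in\calP(E)$ and a
number $\rho_0>0$ such that every $\nu\le\mu$ of mass $\tau>0$ satisfies
\[
\Bigl|\Bigl\{K_\nu\ge\frac{\tau}{48}\Lambda(\rho)\Bigr\}\Bigr|
\ge\frac{\tau}{36}V(\rho)\qquad(0<\rho<\rho_0).
\]
\end{proposition}

\begin{proof}
By Tonelli's theorem, the integral of $K_\mu$ over $\{x:\dist(x,E)\ge\rho\}$ is
at most $2/\rho$. Chebyshev's inequality gives (a).

For (b), label the vertices of generation $n\ge0$ of a binary tree by the numbers
$\ell_j$ with $2^n<j\le2^{n+1}$. To each vertex we associate a closed arc whose
length is the sum of the labels of that vertex and all its descendants. Start
with an arc of length $1-\ell_1$ for the root. From each arc delete an open arc
whose length is the label of its vertex, placed so that the two remaining arcs
have the lengths prescribed for the children. The total length of generation $n$
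is $\sum_{j>2^n}\ell_j\to0$. The limiting Cantor set $E$ is therefore an
arrangement of $(\ell_j)$. Let $\mu$ give mass $2^{-n}$ to each arc of
generation $n$.

Let $a_n$ be the largest length in generation $n$. Since $(\ell_j)$ is
nonincreasing, a comparison of labels at equal depth below two vertices shows
that every arc of generation $n$ has length at least $a_{n+1}$. Put
$\rho_0=\min\{a_1,\frac12\}$. Given $\rho<\rho_0$, choose $n\ge1$ with
$a_{n+1}\le\rho<a_n$.

For each arc $I$ of generation $n+1$, let $B_I$ be the open arc of length $2\rho$
centered at the left endpoint of $I$, which is a point of $E$. The arcs of
generation $n-1$ are longer than $\rho$, so an arc of length $2\rho$ meets at most
three of them. Hence no point belongs to more than twelve of the $B_I$. This
gives the first of the inequalities
\begin{equation}\label{eq:V-cantor}
\tfrac13\,2^n\rho\le V(\rho)\le6\cdot2^n\rho.
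\end{equation}
The second holds because $2^{n+1}$ arcs of length at most $\rho$ cover $E$.

The arcs $I$ of generation $n+1$ with $\nu(I)\ge\tau2^{-n-2}$ carry at least half
of the mass of $\nu$. Since $\nu(I)\le2^{-n-1}$, there are at least $\tau2^n$ of
them. For such an arc and $x\in B_I$, we get from \eqref{eq:V-cantor} that
\[
K_\nu(x)\ge\frac{\tau2^{-n-2}}{(2\rho)^2}\ge\frac{\tau}{48}\Lambda(\rho).
\]
The union of these $B_I$ has length at least
$\tau2^n\cdot2\rho/12\ge\tau V(\rho)/36$.
\end{proof}

\begin{lemma}\label{lem:series}
The three series
\[
\sum_{j\ge1}j^{-s}\ell_j^{\,1-2s},
\qquad
\sum_{k\ge0}N_k^{1-s}2^{-k(1-2s)},
\qquad
\sum_{k\ge0}2^{ks}V(2^{-k})^{1-s}
\]
converge or diverge together.
\end{lemma}

\begin{proof}
Let $n(t)=\#\{j:\ell_j>t\}$. The first series equals
\[
(1-2s)\int_0^1t^{-2s}\sum_{j\le n(t)}j^{-s}\,dt
\asymp\int_0^1t^{-2s}n(t)^{1-s}\,dt.
\]
For $2^{-k-1}\le t<2^{-k}$ we have
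$N_{k-1}^{1-s}\le n(t)^{1-s}\le\sum_{i\le k}N_i^{1-s}$, where $N_{-1}=0$. Summing
a geometric series shows that the integral is comparable to the second series.

Next, $V(2^{-k})\asymp\sum_iN_i2^{-\max\{i,k\}}$. The term $i=k$ shows that the
third series dominates the second. The reverse bound follows from the
subadditivity of $t^{1-s}$ and the estimate
\[
\sum_{k\ge0}2^{ks}\,2^{-(1-s)\max\{i,k\}}\lesssim2^{-i(1-2s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
(a) The numbers $\Lambda_k=\Lambda(2^{-k})$ satisfy
$2\le\Lambda_{k+1}/\Lambda_k\le4$. Hence, for any fixed $c>0$,
\[
\calE(\nu)<\infty\quad\Longleftrightarrow\quad
\sum_k\Lambda_k^s\,|\{K_\nu>c\Lambda_k\}|<\infty.
\]
Since $\Lambda_k^sV(2^{-k})=2^{ks}V(2^{-k})^{1-s}$, both assertions follow from
Proposition~\ref{prop:distribution} and Lemmas~\ref{lem:series}
and~\ref{lem:AC}.

(b) If an arrangement is admissible, each arc of the family $\calJ$ in
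\eqref{eq:cover} lies in one of its gaps, and these arcs cover almost all of each
gap. The subadditivity of $t^\theta$ gives
$\sum_j\ell_j^\theta\le\sum_{J\in\calJ}|J|^\theta<\infty$.

Conversely, suppose $\sum_j\ell_j^\theta<\infty$. Let $E$ be the arrangement in
which the gaps follow one another in the order $\ell_1,\ell_2,\dots$. We
construct a family satisfying \eqref{eq:cover}.

Let $\Gap$ be a gap of length $\ell$, and let $p\ge1$ be an integer. Split $\Gap$
into arcs $Q$, two of length $2^{-i-1}\ell$ for each $i\ge1$, such that
$\dist(Q,\T\setminus\Gap)=|Q|$. Cut each arc of index $i$ into $pi^2$ equal
pieces $J$. Then
\begin{equation}\label{eq:one-gap}
\sum_{J\subset\Gap}|J|^\theta\lesssim p^q\ell^\theta,
\qquad
\sum_{J\subset\Gap}\frac{|J|^2}{\dist(y,J)^2}
\lesssim\frac1p\left(\frac{\ell}{\ell+\dist(y,\Gap)}\right)^2\quad(y\in E).
\end{equation}
The gaps counted by $N_k$ are consecutive and fill out an arc, which we call the
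$k$th block. Take $p=(k+1)^2$ for the first $(k+1)^2$ and the last $(k+1)^2$ gaps
of this block, and $p=1$ for any others. The first sum in \eqref{eq:cover} is at
most a constant times
\[
\sum_j\ell_j^\theta+\sum_k(k+1)^{2+2q}\,2^{-k\theta}<\infty.
\]

Now fix $y\in E$. The gaps of a block are disjoint and have comparable lengths.
By \eqref{eq:one-gap}, any single block therefore contributes $O(1)$ to the
second sum in \eqref{eq:cover}. At most one block contains $y$ in its interior.
In any other block, a gap of length $\ell$ that is $r$th from one end, and at
least $r$th from the other, satisfies $\ell+\dist(y,\Gap)\ge r\ell/2$. If this is
the $k$th block, its contribution is at most a constant times
\[
\frac1{(k+1)^2}\sum_{r\ge1}\frac1{r^2}+\sum_{r>(k+1)^2}\frac1{r^2}
\lesssim\frac1{(k+1)^2}.
\]
Thus \eqref{eq:cover} holds, and $E$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
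Put $c_k=(2^{-k\theta}/\phi(2^{-k}))^{1-s}$. Since $\phi$ is monotone,
\eqref{eq:gauge} is equivalent to $\sum_kc_k^{1/s}<\infty$. Finite sets are
admissible. For a closed null set with infinitely many gaps, H\"older's
inequality gives
\[
\sum_kN_k^{1-s}2^{-k(1-2s)}
\lesssim\sum_k\bigl(N_k\phi(2^{-k-1})\bigr)^{1-s}c_{k+1}
\le\Bigl(\sum_j\phi(\ell_j)\Bigr)^{1-s}\Bigl(\sum_kc_k^{1/s}\Bigr)^s.
\]
The first assertion follows from Lemma~\ref{lem:series} and
Theorem~\ref{thm:gaps}(a).

Suppose that $\sum_kc_k^{1/s}=\infty$. By the converse of H\"older's inequality,
there are $t_k\ge0$ with $\sum_kt_k<\infty$ and $\sum_kt_k^{1-s}c_k=\infty$. Put
\[
n_k=\bigl\lfloor\min\{t_k/\phi(2^{-k}),\,2^{k\theta}\}\bigr\rfloor.
\]
Then $\sum_kn_k\phi(2^{-k})$ and $\sum_kn_k2^{-k}$ are finite, while
\[
\sum_kn_k^{1-s}2^{-k(1-2s)}
\ge\sum_k\bigl(\min\{t_k^{1-s}c_k,1\}-2^{-k(1-2s)}\bigr)=\infty.
\]
Take $n_k$ copies of $2^{-k}$ for each $k\ge k_0$, with $k_0$ so large that their
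sum is less than $1$. Add one more term to make the sum equal to $1$.
Theorem~\ref{thm:gaps}(a), applied to these lengths, gives the required set.
\end{proof}

\begin{remark}
Admissible sets are $\theta$-Beurling--Carleson by Theorem~\ref{thm:gaps}(b).
Hence Proposition~\ref{prop:null} shows that $S_\mu'\in H^s$ forces $\mu$ to be
concentrated on countably many $\theta$-Beurling--Carleson sets. In
\cite[Theorem~1.2]{IN24} this is proved with the larger exponent $1-s$.

In the other direction, a $\theta$-Beurling--Carleson set has
$V(\rho)=O(\rho^q)$. Proposition~\ref{prop:distribution}(a) with $\rho=t^{s-1}$
then gives $|\{K_\mu>t\}|=O(t^{-s})$ for every measure on it. Thus in every
endpoint counterexample the boundary values of $S_\mu'$ still lie in weak $L^s$.
\end{remark}

\section{The semilinear equation}\label{sec:pde}

In this section $m>3$ and $s=2/(m+1)$, so $q=2/(m-1)$. Put $\delta(z)=1-|z|$.
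The maximal solution of \eqref{eq:pde} is positive and satisfies
$U\asymp\delta^{-q}$ in $\D$; see \cite{BM92} and \cite[Section~9]{IN24}. A
function $u=U-v$ with $v\ge0$ solves \eqref{eq:pde} exactly when
$\Delta v=\calA(z,v)$, where
\begin{equation}\label{eq:defect}
\calA(z,t)=U(z)^m-(U(z)-t)_+^m
\asymp\delta(z)^{-2}\min\{t,\delta(z)^{-q}\}\qquad(t\ge0).
\end{equation}
We write
\[
P\mu(z)=\frac1{2\pi}\int_\T\frac{1-|z|^2}{|z-\zeta|^2}\,d\mu(\zeta),
\qquad
\calG f(z)=\frac1{2\pi}\int_\D\log\left|\frac{1-\bar wz}{z-w}\right|f(w)\,dA(w).
\]

We need three known facts. First, $\mu\in\Def_m$ if and only if there is a
measurable function $v\ge0$ on $\D$ with
\begin{equation}\label{eq:riesz}
v=P\mu-\calG[\calA(\cdot,v)].
\end{equation}
Necessity is the Riesz decomposition of $U-u$; see \cite[Lemma~5.3]{FH26}. For
sufficiency, note that $v\le P\mu$ is locally bounded, so interior regularity
makes $U-v$ a classical solution. Evaluating \eqref{eq:riesz} at the origin gives
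\begin{equation}\label{eq:energy}
\int_\D\delta\,\calA(z,v)\,dA
\asymp\int_\D\delta^{-1}\min\{v,\delta^{-q}\}\,dA<\infty.
\end{equation}
The circular means of the Green potential then tend to zero
\cite[Lemma~5.2]{FH26}, so $U-v$ is nearly maximal with deficiency measure $\mu$.

Second, the Fatou--Na\"\i m--Doob theorem says that, for $\mu\ne0$, the quotient
of a Green potential by $P\mu$ has minimal fine limit zero at $\mu$-almost every
point of $\T$; see \cite{Doo59} and \cite[Section~9.4]{AG01}. We follow
\cite{FH26} in applying it to \eqref{eq:riesz}.

Third, Beurling \cite{Beu65} proved that if a Borel set $\Omega\subset\D$ is
minimally thin at $\zeta\in\T$, then
\begin{equation}\label{eq:beurling}
\int_\Omega\frac{dA(z)}{|z-\zeta|^2}<\infty.
\end{equation}
The equivalent half-plane statement is recorded in \cite[Theorem~1.1]{KSV12}.

\begin{lemma}\label{lem:existence}
A measure concentrated on a countable union of admissible sets belongs to
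$\Def_m$.
\end{lemma}

\begin{proof}
First let $\sigma$ be a measure with $\calE(\sigma)<\infty$. We have
$P\sigma((1-t)e^{2\pi ix})\lesssim tK_\sigma(x)$ and $q/(1+q)=s$. Hence
\eqref{eq:defect} gives
\begin{equation}\label{eq:majorant}
\int_\D\delta\,\calA(z,P\sigma)\,dA
\lesssim\int_\T\int_0^1\min\{K_\sigma(x),t^{-1-q}\}\,dt\,dx
\lesssim\calE(\sigma).
\end{equation}
For $r<1$, solve $\Delta v_r=\calA(z,v_r)$ in $\{|z|<r\}$ with boundary values
$P\sigma$, using the subsolution $0$ and the supersolution $P\sigma$. Since
$\calA$ is nondecreasing in $t$, the comparison principle shows that $v_r$
decreases with $r$ and increases with $\sigma$. Moreover, $P\sigma-v_r$ is the
Green potential of $\calA(\cdot,v_r)$ in $\{|z|<r\}$. By \eqref{eq:majorant} and
dominated convergence, $v_\sigma=\lim_{r\to1}v_r$ satisfies \eqref{eq:riesz} for
the measure $\sigma$.

Now let $\mu$ be concentrated on the union of admissible sets $E_j$, and let
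$\mu_n$ be its restriction to $E_1\cup\dots\cup E_n$. Subadditivity gives
$\calE(\mu_n)<\infty$. The functions $v_{\mu_n}$ increase to a limit $v\le P\mu$,
which satisfies \eqref{eq:riesz} by monotone convergence.
\end{proof}

For the converse we verify the covering condition \eqref{eq:cover} by a stopping
time with light and heavy arcs, in the spirit of \cite{IN24}.

\begin{lemma}\label{lem:necessity}
Every $\mu\in\Def_m$ is concentrated on a countable union of admissible sets.
\end{lemma}

\begin{proof}
Assume $\mu\ne0$, take $v$ as in \eqref{eq:riesz}, and set
\[
\Omega=\{v<\tfrac12P\mu\},
\qquad
L=\{v\le\delta^{-q}\}.
\]
By the Fatou--Na\"\i m--Doob theorem, $\Omega$ is minimally thin at
$\mu$-almost every $\zeta$, so \eqref{eq:beurling} holds at these points. On
$L\setminus\Omega$ we have $P\mu\le2v$, and \eqref{eq:energy} yields
\[
\int_\T\int_{L\setminus\Omega}\frac{dA(z)}{|z-\zeta|^2}\,d\mu(\zeta)
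\lesssim\int_{L\setminus\Omega}\frac{P\mu}{\delta}\,dA
\le2\int_L\frac v\delta\,dA<\infty.
\]
Combining these two observations, and using \eqref{eq:energy} once more, we
obtain
\begin{equation}\label{eq:L}
\int_L\frac{dA(z)}{|z-\zeta|^2}<\infty\quad\text{for $\mu$-a.e.\ }\zeta,
\qquad
\int_{\D\setminus L}\delta^{-1-q}\,dA<\infty.
\end{equation}

For a dyadic arc $I$ with $|I|\le\frac12$, let
\[
T_I=\{(1-t)e^{2\pi ix}:x\in I,\ |I|/2<t\le|I|\}.
\]
These boxes are disjoint and have area comparable to $|I|^2$. Call $I$ light if
$L$ contains at least half of the area of $T_I$, and heavy otherwise. By
\eqref{eq:L},
\begin{equation}\label{eq:light-heavy}
\sum_{I\text{ heavy}}|I|^\theta<\infty,
\qquad
\sum_{I\text{ light}}\left(\frac{|I|}{|I|+\dist(y,I)}\right)^2<\infty
\quad\text{for $\mu$-a.e.\ }y.
\end{equation}

For $n\ge1$, let $\calJ_n$ consist of the maximal arcs among the light arcs of
length at most $2^{-n}$. Each of them has length $2^{-n}$ or has a heavy parent,
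so $\sum_{J\in\calJ_n}|J|^\theta<\infty$. A point not covered by $\calJ_n$ lies
in heavy arcs of all generations from $n$ on. The heavy arcs have finite total
length, so such points form a null set. By Theorem~\ref{thm:admissible}, the
closed set
\[
E_n=\Biggl\{y\in\T:\sum_{J\in\calJ_n}\frac{|J|^2}{\dist(y,J)^2}\le1\Biggr\}
\]
is admissible.

Let $y$ be a point at which the second series in \eqref{eq:light-heavy}
converges. Choose $n$ so that its terms with $|I|\le2^{-n}$ have sum at most
$\frac14$. Each of these arcs then has $\dist(y,I)\ge|I|$, and hence
$|I|+\dist(y,I)\le2\dist(y,I)$. It follows that $y\in E_n$. Thus $\bigcup_nE_n$
has full $\mu$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
An invisible measure vanishes on all admissible sets by
Proposition~\ref{prop:null}. By Lemma~\ref{lem:necessity}, none of its nonzero
submeasures belongs to $\Def_m$. If $X$ is covered by countably many admissible
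sets, Lemma~\ref{lem:existence} applies to every measure concentrated on $X$.
Otherwise Theorem~\ref{thm:main} gives an invisible measure concentrated on $X$,
and this measure is not in $\Def_m$.
\end{proof}

\begin{remark}
For $\phi(t)=t^\alpha(\log(1/t))^b$ near zero, Corollary~\ref{cor:gauge} and
Theorem~\ref{thm:pde} give the threshold $b=2/(m-1)$. Above it, every measure on
a closed null set with $\sum_J\phi(|J|)<\infty$ is a deficiency measure. At or
below it, some such set supports a nonatomic probability measure with no nonzero
submeasure in $\Def_m$. The case $b=0$ contains \cite[Theorem~1.2]{FH26}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahe79}
P.~Ahern,
\emph{The mean modulus and the derivative of an inner function},
Indiana Univ. Math. J. \textbf{28} (1979), 311--347.

\bibitem{AC74}
P.~R. Ahern and D.~N. Clark,
\emph{On inner functions with $H^p$ derivative},
Michigan Math. J. \textbf{21} (1974), 115--127.

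\bibitem{AG01}
D.~H. Armitage and S.~J. Gardiner,
\emph{Classical potential theory}, Springer, London, 2001.

\bibitem{BN25}
K.~Bampouras and A.~Nicolau,
\emph{Inner functions, M\"obius distortion and angular derivatives},
arXiv:2503.03414.

\bibitem{BM92}
C.~Bandle and M.~Marcus,
\emph{``Large'' solutions of semilinear elliptic equations: existence,
uniqueness and asymptotic behaviour},
J. Anal. Math. \textbf{58} (1992), 9--24.

\bibitem{BT54}
A.~S. Besicovitch and S.~J. Taylor,
\emph{On the complementary intervals of a linear closed set of zero Lebesgue
measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

\bibitem{Beu65}
A.~Beurling,
\emph{A minimum principle for positive harmonic functions},
Ann. Acad. Sci. Fenn. Ser. A I \textbf{372} (1965).

\bibitem{Cul71}
M.~R. Cullen,
\emph{Derivatives of singular inner functions},
Michigan Math. J. \textbf{18} (1971), 283--287.

\bibitem{Doo59}
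J.~L. Doob,
\emph{A non-probabilistic proof of the relative Fatou theorem},
Ann. Inst. Fourier (Grenoble) \textbf{9} (1959), 293--300.

\bibitem{FH26}
P.~C. Fang and Y.~He,
\emph{Beurling--Carleson endpoint counterexamples: singular inner functions and
a semilinear equation}, arXiv:2608.08715.

\bibitem{FS71}
C.~Fefferman and E.~M. Stein,
\emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Ivrii19}
O.~Ivrii,
\emph{Prescribing inner parts of derivatives of inner functions},
J. Anal. Math. \textbf{139} (2019), 495--519.

\bibitem{IN24}
O.~Ivrii and A.~Nicolau,
\emph{Beurling--Carleson sets, inner functions and a semilinear equation},
Anal. PDE \textbf{17} (2024), 2585--2618.

\bibitem{KL87}
A.~S. Kechris and A.~Louveau,
\emph{Descriptive set theory and the structure of sets of uniqueness},
London Math. Soc. Lecture Note Ser., vol.~128, Cambridge University Press, 1987.

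\bibitem{KLW87}
A.~S. Kechris, A.~Louveau and W.~H. Woodin,
\emph{The structure of $\sigma$-ideals of compact sets},
Trans. Amer. Math. Soc. \textbf{301} (1987), 263--288.

\bibitem{KSV12}
P.~Kim, R.~Song and Z.~Vondra\v{c}ek,
\emph{Minimal thinness for subordinate Brownian motion in half-space},
Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 1045--1080; arXiv:1010.0662.

\bibitem{Mas13}
J.~Mashreghi,
\emph{Derivatives of inner functions},
Fields Inst. Monogr., vol.~31, Springer, New York, 2013.

\bibitem{Mau74}
B.~Maurey,
\emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a
valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{QV18}
S.~Quinn and I.~E. Verbitsky,
\emph{A sublinear version of Schur's lemma and elliptic PDE},
Anal. PDE \textbf{11} (2018), 439--466; arXiv:1702.02682.

\bibitem{Sol94}
S.~Solecki,
\emph{Covering analytic sets by families of closed sets},
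J. Symbolic Logic \textbf{59} (1994), 1022--1031.

\end{thebibliography}
\end{document}
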